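\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\supp}{supp}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title[Stanley depth of powers and Veronese ideals]{The Stanley depth of powers of the maximal ideal and of squarefree Veronese ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Stanley depth of two basic families of monomial ideals in a polynomial ring in $n$ variables. The $d$-th power of the graded maximal ideal has Stanley depth $\lceil n/(d+1)\rceil$, and the ideal generated by all squarefree monomials of degree $d$ has Stanley depth $d+\lfloor (n-d)/(d+1)\rfloor$. This proves conjectures of Cimpoea\c{s} and of Keller, Shen, Streib and Young.

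Both ideals are split into copies of the cover ideals of the arcs of a cycle, and these are decomposed by cutting the cycle into simplicial trees. As a consequence we obtain the Stanley depth of all powers of a monomial complete intersection.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S=K[x_1,\ldots,x_n]$ be a polynomial ring over a field $K$, and let $I\subset S$ be a nonzero monomial ideal. A Stanley decomposition of $I$ is a finite direct sum decomposition $I=\bigoplus_i u_iK[Z_i]$ of $K$-vector spaces, where the $u_i$ are monomials and the $Z_i$ are sets of variables. The largest possible value of $\min_i|Z_i|$ is the Stanley depth of $I$, written $\sdepth I$. We put $\mm=(x_1,\ldots,x_n)$. The squarefree part of $\mm^d$, that is, the ideal generated by all squarefree monomials of degree $d$, is the squarefree Veronese ideal $I_{n,d}$.

Herzog, Vladoiu and Zheng \cite{HVZ} translated the computation of Stanley depth into a problem on interval partitions of a finite poset. Even so, exact values are known for few families; see the survey \cite{He}. Bir\'o, Howard, Keller, Trotter and Young \cite{BHKTY} proved that $\sdepth\mm=\lceil n/2\rceil$, and two extensions of their theorem were proposed soon afterwards. Cimpoea\c{s} \cite{Ci1} conjectured that
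\[
\sdepth \mm^d=\left\lceil \frac{n}{d+1}\right\rceil .
\]
Cimpoea\c{s} \cite{Ci2} and Keller, Shen, Streib and Young \cite{KSSY} conjectured that
\[
\sdepth I_{n,d}=d+\left\lfloor \frac{n-d}{d+1}\right\rfloor .
\]
In each case the right hand side is an upper bound by a simple count, and the problem is to construct a decomposition which attains it.

The second formula was proved in \cite{KSSY} for $n<5d+4$. Ge, Lin and Shen \cite{GLS} proved it for $n\leq (d+1)\lfloor(1+\sqrt{5+4d})/2\rfloor+2d$. Both formulas are known to hold for the Hilbert depth in the standard grading, a numerical upper bound for the Stanley depth, by work of Bruns, Krattenthaler and Uliczka \cite{BKU} and of Ge, Lin and Wang \cite{GLW}. As far as we know, for each fixed $d\geq 2$ the two conjectures had been verified for only finitely many $n$. In Theorem~\ref{main} we prove both of them for all $n$ and $d$.

One step of our proof resembles an argument of Soleyman Jahan and Zheng \cite{SZ}. By splitting repeatedly along a free variable, they showed that the facet ideal of a simplicial forest is clean, so that its cover ideal has linear quotients. This gives an explicit partition of the vertex covers of a forest into intervals. In Section~2 we construct an interval partition for the complex whose facets are the arcs of a fixed length in a cycle. This complex is a union of trees. We superimpose the partitions belonging to these trees, and then correct the result on an initial segment of the vertices by a parity argument in the spirit of \cite{BHKTY}. The outcome is Theorem~\ref{cycle}, a lower bound for the Stanley depth of the cover ideal of the arcs.

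In Section~3 we reduce both conjectures to this bound. The tool is a cancellation rule for monomials on a cycle. It is a variant of the block structures of \cite{KSSY}, and is closely related to the cycle lemma of Dvoretzky and Motzkin \cite{DM}. In the squarefree case, the intervals which it attaches to the generators of $I_{n,d}$ are those found in \cite{KSSY}. The difficulty has been to deal with the monomials outside these intervals. Proposition~\ref{split} shows that they split into copies of the cover ideals of Section~2. As consequences of Theorem~\ref{main} we compute the Stanley depth of every power of a monomial complete intersection, which extends a theorem of Shen \cite{Sh}, and we bound the Stanley depth of $\mm^kI$ when $I$ is generated in one degree.

The last section contains two examples and some questions which remain open.

\section{Background on Stanley decompositions and forests}

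This section collects the notation and the elementary facts which we need. We identify the variable $x_i$ with its index $i\in[n]=\{1,\ldots,n\}$. For $F\subset[n]$ we write $x_F=\prod_{i\in F}x_i$, and $K[F]$ denotes the polynomial ring in the variables of $F$. The symbol $\subset$ allows equality.

For $A\subset B$, the \emph{interval} $[A,B]$ is the family of all sets $R$ with $A\subset R\subset B$. We call $A$ its \emph{bottom} and $B$ its \emph{top}. The following is the easy direction of the correspondence in \cite{HVZ}.

\begin{Lemma}\label{intervals}
Let $I$ be a squarefree monomial ideal. If the family $\{R: x_R\in I\}$ is the disjoint union of the intervals $[A_i,B_i]$, then $I=\bigoplus_i x_{A_i}K[B_i]$. In particular, $\sdepth I\geq\min_i|B_i|$.
\end{Lemma}

\begin{proof}
A monomial $u$ lies in $I$ if and only if $x_{\supp u}$ does. It lies in $x_AK[B]$ if and only if $\supp u\in[A,B]$.
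\end{proof}

The upper bounds in the two conjectures are known \cite{Ci1,Ci2,KSSY}. We include the short argument.

\begin{Lemma}\label{upper}
For $d\geq1$ one has $\sdepth\mm^d\leq\lceil n/(d+1)\rceil$. If moreover $d\leq n$, then $\sdepth I_{n,d}\leq d+\lfloor (n-d)/(d+1)\rfloor$.
\end{Lemma}

\begin{proof}
Let $I$ be generated in degree $d$, and let $I=\bigoplus_i u_iK[Z_i]$. Every monomial of $I_d$ is one of the $u_i$, and the corresponding summand contains $|Z_i|$ monomials of degree $d+1$. Hence $\sdepth I\leq \dim_K I_{d+1}/\dim_K I_d$.

For $\mm^d$ this ratio is $(n+d)/(d+1)$, whose integer part is $\lceil n/(d+1)\rceil$. For $I=I_{n,d}$ we have $\dim_KI_{d+1}=d\binom nd+\binom n{d+1}$, so the ratio is $d+(n-d)/(d+1)$.
\end{proof}

Let $\Delta$ be a simplicial complex. By a \emph{cover} of $\Delta$ we mean a set which meets every facet. The monomials $x_R$, where $R$ is a cover, generate the \emph{cover ideal} $I(\Delta)^\vee$, the Alexander dual of the facet ideal $I(\Delta)$. A vertex is \emph{free} if it belongs to only one facet. Following Faridi \cite{Fa}, we call $\Delta$ a \emph{forest} if every collection of at least two facets has a member $F$ such that one of the intersections of $F$ with the other members contains all the rest of these intersections. A connected forest is a \emph{tree}.

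Soleyman Jahan and Zheng \cite[Proposition 3.3 and Theorem 3.4]{SZ} treat the facet ideal of a forest by induction, setting a free variable equal to $1$ and to $0$. They conclude that $I(\Delta)^\vee$ has \emph{linear quotients}: its minimal generators can be listed as $u_1,\ldots,u_m$ so that each $(u_1,\ldots,u_{i-1}):u_i$ is generated by variables. Their induction step has the following counterpart for covers.

\begin{Remark}\label{free}
Let $x$ be a free vertex of the facet $F$. The covers of $\Delta$ fall into two classes. The first consists of the covers of the minor obtained by setting $x=1$, in which $F$ is replaced by $F\setminus\{x\}$. The second consists of the sets which contain $x$, miss $F\setminus\{x\}$, and cover the minor obtained by setting $x=0$, in which $F$ is omitted.
\end{Remark}

\section{Covers of the arcs of a cycle}

Let $V$ be a finite cyclically ordered set, and let $1\leq\ell<|V|$. An \emph{$\ell$-arc} is a set of $\ell$ consecutive elements of $V$. We denote by $\Delta_\ell(V)$ the complex whose facets are the $\ell$-arcs, and by $J_\ell(V)\subset K[V]$ its cover ideal. The aim of this section is a lower bound for $\sdepth J_\ell(V)$.

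We begin with the forest formed by the $\ell$-arcs of a path $t_1,\ldots,t_\ell,h_1,\ldots,h_\ell$. It is a tree when $\ell\geq2$.

\begin{Lemma}\label{tree}
Let $\Gamma$ have the facets $F_k=\{t_k,\ldots,t_\ell,h_1,\ldots,h_{k-1}\}$ for $k=1,\ldots,\ell+1$. The covers of $\Gamma$ are partitioned into the intervals
\[
\bigl\{R:\ h_i,t_j\in R,\quad R\cap\{h_1,\ldots,h_{i-1},t_i,\ldots,t_{j-1}\}=\emptyset\bigr\},
\]
where $1\leq i\leq j\leq\ell$. In particular, $R$ is a cover if and only if it contains $\{h_i,t_j\}$ for some $i\leq j$.
\end{Lemma}

\begin{proof}
Let $\Gamma^{(i)}$ be the minor obtained by setting $h_{i+1}=\cdots=h_\ell=1$. Its covers are the sets which meet each of $F_1,\ldots,F_i$ and $\{h_1,\ldots,h_i\}$. Thus $\Gamma^{(\ell)}=\Gamma$, and $\Gamma^{(0)}$ has no cover.

For $i\geq1$ the vertex $h_i$ is free in $\Gamma^{(i)}$. By Remark~\ref{free}, the covers of $\Gamma^{(i)}$ which do not cover $\Gamma^{(i-1)}$ are the sets which contain $h_i$, miss $h_1,\ldots,h_{i-1}$, and meet $\{t_i,\ldots,t_\ell\}$. Now sort these sets by the smallest $j\geq i$ such that they contain $t_j$.
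\end{proof}

The variables excluded in Lemma~\ref{tree} generate the linear quotients of $I(\Gamma)^\vee$ for the lexicographic order of the pairs $(i,j)$.

For the rest of the section we assume that
\[
|V|=L\ell+r,\qquad L\geq2,\qquad 1\leq r\leq L-1 .
\]
Cut $V$ into consecutive blocks $X_0,X_1,\ldots,X_{L-1}$, with indices taken modulo $L$, such that $|X_a|=\ell+\varepsilon_a$. Here $\varepsilon_a=1$ for $a=1,\ldots,r$, and $\varepsilon_a=0$ otherwise. Let $x_{a,j}$ be the $j$-th element of $X_a$. We say that $x_{a,j}$ has \emph{color} $a$ and lies in \emph{column} $j$. Each of the columns $1,\ldots,\ell$ contains one vertex of every color, and column $\ell+1$ contains the colors $1,\ldots,r$.

We define a total order $<$ on $V$ by reading it column by column. Inside a column the colors are read in the order
\[
1,2,\ldots,r,\ L,L-1,\ldots,r+1,
\]
where $L$ stands for the color $0$. Then $a+1$ comes before $a$ precisely when $\varepsilon_a=0$. Hence
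\begin{equation}\label{order}
x_{a+1,i}<x_{a,j}\quad\Longleftrightarrow\quad i\leq j-\varepsilon_a .
\end{equation}
From now on the words ``first'' and ``before'' refer to this order. We say that $R\subset V$ has a \emph{descent at $a$} if there are $x\in R\cap X_{a+1}$ and $y\in R\cap X_a$ with $x<y$.

\begin{Lemma}\label{descent}
A set $R\subset V$ is a cover of $\Delta_\ell(V)$ if and only if it has a descent at every $a$.
\end{Lemma}

\begin{proof}
Let $\Gamma_a$ be the complex of Lemma~\ref{tree} with $t_j=x_{a,j+\varepsilon_a}$ and $h_i=x_{a+1,i}$. Its facets are the $\ell$-arcs which start at one of the last $\ell$ elements of $X_a$ or at $x_{a+1,1}$. So every $\ell$-arc is a facet of some $\Gamma_a$. By Lemma~\ref{tree} and \eqref{order}, the set $R$ covers $\Gamma_a$ if and only if it has a descent at $a$.
\end{proof}

Next we superimpose the partitions of Lemma~\ref{tree} for all the $\Gamma_a$. We have to allow sets which are not covers. For $W\subset V$ put
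\[
f_a=\min (W\cap X_a),\qquad g_a=\min\{x\in W\cap X_a: x>f_{a+1}\},
\]
where $\min\emptyset=\infty$, a symbol which is larger than every vertex. We call the list of all $f_a$ and $g_a$ the \emph{signature} of $W$. The set $W$ has a descent at $a$ if and only if $g_a\neq\infty$. In that case $\{f_{a+1},g_a\}$ is the bottom of the interval which Lemma~\ref{tree} assigns to $W$ as a cover of $\Gamma_a$.

Let $D$ be the set of vertices which occur in the signature, and let
\[
Q=\bigcup_a\,\{x\in X_a:\ x<f_a\ \text{ or }\ f_{a+1}<x<g_a\}.
\]

\begin{Lemma}\label{signature}
Let $W\subset V$ and $z=\min W$. With the above notation the following hold.
\begin{enumerate}
\item[(a)] The sets with the same signature as $W$ form the interval $[D,V\setminus Q]$. Every vertex before $z$ belongs to $Q$.
\item[(b)] If $z$ lies in column $t$ and $t\leq j\leq\ell$, then column $j$ is not contained in $Q$.
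\item[(c)] If $g_a\neq\infty$, then the last element of $X_a$ does not belong to $Q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) restates the definition of the minima $f_a$ and $g_a$, together with the equality $z=\min_af_a$. Part (c) holds because every element of $Q\cap X_a$ comes before $g_a$.

For (b), let $c$ be the color of $z$, so that $z=f_c$. Every element of $W\cap X_{c-1}$ comes after $z$. Hence $g_{c-1}=f_{c-1}$, and $Q\cap X_{c-1}$ consists of the elements of $X_{c-1}$ before $f_{c-1}$.

Suppose that column $j$ is contained in $Q$. Then $x_{c-1,j}<f_{c-1}$. We claim that $x_{a+1,j}<f_{a+1}$ implies $x_{a,j}<f_a$. Indeed, under this hypothesis $f_{a+1}$ is $\infty$ or lies in a column after $j$, so that $x_{a,j}<f_{a+1}$. Since $x_{a,j}\in Q$, the claim follows. Applying it repeatedly we go around the cycle and arrive at $x_{c,j}<f_c=x_{c,t}$. This contradicts $j\geq t$.
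\end{proof}

The columns before $z$ contribute nothing to the top of the interval in (a). They will be recovered by means of the next lemma, which involves only two colors.

Let $Y$ be a finite totally ordered set whose elements are colored $0$ or $1$. The \emph{runs} of a subset $R\subset Y$ are the maximal strings of successive elements of $R$ having the same color. The \emph{type} of $R$ is the word which lists the colors of its runs. It is an alternating word in the letters $0$ and $1$.

\begin{Lemma}\label{twocolors}
Let $\Omega$ be a set of nonempty alternating words. Assume that every alternating word having a final segment in $\Omega$ also belongs to $\Omega$. Then the subsets of $Y$ whose type lies in $\Omega$ can be partitioned into intervals $[A,B]$ with the following property. If $y<y'$ are adjacent elements of $Y$ of different colors, then $B$ contains at least one of them, and $B$ contains both if $y'\in A$.
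\end{Lemma}

\begin{proof}
Let $A=\{a_1<\cdots<a_s\}$, with $s\geq1$, be a subset whose colors alternate. For $y\geq a_1$ let $c_A(y)$ be the color of the largest $a_i\leq y$. For $y<a_1$ let $c_A(y)$ be the color opposite to that of $a_1$. Put
\[
B(A)=\{y\in Y:\ y\text{ has color }c_A(y)\}.
\]
Then $A\subset B(A)$. A set $R$ belongs to $[A,B(A)]$ if and only if it has $s$ or $s+1$ runs and $a_1,\ldots,a_s$ are the first elements of its last $s$ runs.

Let $e\in\{0,1\}$ be the last letter of some word in $\Omega$, and let $m_e$ be the least length of such a word. A set whose last element has color $e$ has its type in $\Omega$ if and only if it has at least $m_e$ runs. For each such $e$ we use the intervals $[A,B(A)]$ for which $A$ ends in color $e$ and
\[
|A|\in\{m_e,\ m_e+2,\ m_e+4,\ldots\}.
\]
If $k\geq m_e$, then exactly one of $k$ and $k-1$ occurs in this list. So these intervals form the required partition.

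Finally, let $y<y'$ be adjacent and of different colors. If $y'\notin A$, then $c_A(y)=c_A(y')$, and one of the two elements lies in $B(A)$. If $y'\in A$, then $c_A(y)$ is opposite to the color of $y'$, and both lie in $B(A)$.
\end{proof}

We can now prove the main result of this section.

\begin{Theorem}\label{cycle}
Let $|V|=L\ell+r$, where $\ell\geq1$, $L\geq2$ and $1\leq r\leq L-1$. Then the covers of $\Delta_\ell(V)$ can be partitioned into intervals whose tops have at least $\ell+r$ elements. In particular, $\sdepth J_\ell(V)\geq \ell+r$.
\end{Theorem}

\begin{proof}
For $R\subset V$ let $z$ be the first element of $R$ whose color is neither $0$ nor $1$, and let $z=\infty$ if there is none. Write $R=R'\cup W$, where
\[
R'=\{x\in R:x<z\},\qquad W=\{x\in R:x\geq z\}.
\]
We sort the subsets of $V$ into classes according to the signature of $W$, and we fix a class which contains a cover. The signature determines $z=\min W$, as well as $D$ and $Q$. Put
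\[
Y=\{x\in X_0\cup X_1:x<z\}.
\]
By Lemma~\ref{signature}(a) we have $Y\subset Q$, and the class consists of all sets $R'\cup W$ with $R'\subset Y$ and $W\in[D,V\setminus Q]$.

Such a set has a descent at $a$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $g_a\neq\infty$;
\item[(ii)] $f_a\neq\infty$ and $R'$ has an element of color $a+1$;
\item[(iii)] $R'$ has a descent at $a$.
\end{enumerate}
Within the class these conditions depend only on the type of $R'$, and they are preserved when letters are added in front of the type. By Lemma~\ref{descent}, the covers in the class are therefore the sets $R'\cup W$ with $R'\in\mathcal P$ and $W\in[D,V\setminus Q]$, where $\mathcal P$ is the family of those $R'\subset Y$ which satisfy one of (i)--(iii) for every $a$.

If $\emptyset\in\mathcal P$, then $\mathcal P$ is the single interval $[\emptyset,Y]$. Otherwise we partition $\mathcal P$ by Lemma~\ref{twocolors}. In either case we obtain intervals $[A,B]$ with the property stated in that lemma. The covers in the class are then partitioned into the intervals
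\[
[A\cup D,\ T],\qquad\text{where } T=B\cup(V\setminus Q).
\]
It remains to show that $|T|\geq\ell+r$.

First, $T$ meets every column $j\leq\ell$. If $z$ lies in column $j$ or in an earlier one, this is Lemma~\ref{signature}(b). Otherwise $x_{1,j}<x_{0,j}$ are adjacent elements of $Y$, and one of them belongs to $B$. This accounts for $\ell$ elements of $T$.

Next let $1\leq a\leq L-2$. The color $a+1$ does not occur in $Y$, so (ii) and (iii) fail. Since the class contains a cover, we get $g_a\neq\infty$. By Lemma~\ref{signature}(c) it follows that $x_{a,\ell+1}\in T$ for $1\leq a\leq\min\{r,L-2\}$. This proves the bound if $r\leq L-2$.

Let $r=L-1$. We need one more element. If $g_{L-1}\neq\infty$, then $x_{L-1,\ell+1}\in T$, again by Lemma~\ref{signature}(c). If $g_{L-1}=\infty$, then every member of $\mathcal P$ satisfies (ii) or (iii) for $a=L-1$, and hence has an element of color $0$. In particular $A$ contains some $x_{0,j}$, and $j\leq\ell$ because $|X_0|=\ell$. The element before it in $Y$ is $x_{1,j}$. By Lemma~\ref{twocolors} both belong to $B$, so column $j$ contributes a second element to $T$.

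The last assertion follows from Lemma~\ref{intervals}.
\end{proof}

\section{Powers of the maximal ideal and their squarefree parts}

In this section we prove the two conjectures. The essential cases are those in which the ratio in the proof of Lemma~\ref{upper} is an integer. We fix $d,\ell\geq1$ and treat two situations at the same time:
\begin{enumerate}
\item[(P)] $n=(d+1)\ell+1$, and all monomials are considered;
\item[(V)] $n=(d+1)\ell+d$, and only squarefree monomials are considered.
\end{enumerate}
Up to the end of the proof of Proposition~\ref{split}, the word ``monomial'' means ``squarefree monomial'' in case (V). Every subset of $[n]$ carries the cyclic order induced by $1,2,\ldots,n$.

A \emph{state} is a pair $(C,u)$, where $C\subset[n]$ and $u$ is a monomial of $K[C]$. A variable $x\in C$ is \emph{exposed} if it divides $u$ and none of the $\ell$ variables following $x$ in $C$ divides $u$. The \emph{move} at an exposed variable $x$ replaces $u$ by $u/x$ and deletes these $\ell$ variables from $C$. In case (V) it deletes $x$ from $C$ as well.

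We always start from a state $([n],w)$, and we allow at most $d$ moves. After $b$ moves we have, with $L=d+1-b$,
\begin{equation}\label{size}
|C|=\begin{cases} L\ell+1&\text{in case (P)},\\ L\ell+L-1&\text{in case (V)}.\end{cases}
\end{equation}
Thus $b$ can be read off from the state. The state is \emph{final} if $b=d$ or if no variable is exposed.

\begin{Lemma}\label{unique}
For every monomial $w$, exactly one final state can be reached from $([n],w)$.
\end{Lemma}

\begin{proof}
We show by descending induction on $b$ that a state $(C,u)$ reached after $b$ moves leads to exactly one final state. This is clear if the state is final, and it follows from the induction hypothesis if only one move is possible.

Suppose that $b<d$ and that $x\neq y$ are both exposed. Consider the two arcs of length $\ell+1$ in $C$ which start at $x$ and at $y$. Since $x$ and $y$ both divide $u$, neither arc contains the starting point of the other. So the arcs are disjoint, and $|C|\geq2\ell+2$. By \eqref{size} we have $|C|=2\ell+1$ when $b=d-1$. Hence $b\leq d-2$.

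It follows that the moves at $x$ and at $y$ can be made one after the other, in either order and with the same result. By the induction hypothesis, the states obtained by moving at $x$ and by moving at $y$ lead to the same final state.
\end{proof}

We call $(v,C)$ a \emph{removable pair} if the state $(C,1)$ can be reached from $([n],v)$. The number of moves is then $\deg v$. In case (V), no variable of $C$ divides $v$. For a removable pair we define an ideal of $K[C]$ by
\[
J_{v,C}=\begin{cases} K[C]&\text{if }\deg v=d,\\ J_\ell(C)&\text{if }\deg v<d.\end{cases}
\]
The following proposition connects our problem with Section~2.

\begin{Proposition}\label{split}
In each of the cases {\rm (P)} and {\rm (V)}, the set of monomials of degree at least $d$ is the disjoint union, over all removable pairs $(v,C)$, of the sets
\[
\{vu:\ u\text{ is a monomial of }J_{v,C}\}.
\]
\end{Proposition}

\begin{proof}
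We first show that $(C,u)$ can be reached from $([n],w)$ if and only if $w=vu$ for a removable pair $(v,C)$.

Given a sequence of moves from $([n],w)$ to $(C,u)$, let $v$ be the product of the variables at which the moves are made. Then $w=vu$. At each step the remaining factor of $v$ divides the remaining factor of $w$, and it is divisible by the variable of the next move. So the same moves lead from $([n],v)$ to $(C,1)$. Conversely, let $(v,C)$ be removable and let $u$ be a monomial of $K[C]$. None of the deleted variables divides $u$. Hence the moves for $v$ can also be made for $vu$, and they lead to $(C,u)$.

Now consider a state $(C,u)$ reached after $b<d$ moves, and assume that $u\neq1$. If $x$ is exposed, then the $\ell$-arc following $x$ misses $\supp u$. Conversely, an $\ell$-arc which misses $\supp u$ can be slid backwards until it is preceded by an element of $\supp u$, and this element is exposed. Thus the state is final if and only if $u\in J_\ell(C)$.

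Let $\deg w\geq d$, let $(C,u)$ be its final state, and write $w=vu$. If $\deg v<d$, then $u\neq1$. So $u\in J_{v,C}$ in all cases, and $w$ belongs to one of the sets in the statement.

On the other hand, let $w=vu$, where $(v,C)$ is removable and $u\in J_{v,C}$. Then $(C,u)$ is a final state reached from $([n],w)$. By Lemma~\ref{unique}, the monomial $w$ determines $C$ and $u$, and hence $v$. So the sets are disjoint. It remains to check that $\deg w\geq d$. This is clear if $\deg v=d$. If $\deg v=b<d$, then $C$ contains $d+1-b$ pairwise disjoint $\ell$-arcs by \eqref{size}. Each of them meets $\supp u$, so $\deg w\geq d+1$.
\end{proof}

Theorem~\ref{cycle} and Proposition~\ref{split} together give our main result.

\begin{Theorem}\label{main}
Let $n,d\geq1$. Then
\begin{enumerate}
\item[(a)] $\displaystyle\sdepth\mm^d=\left\lceil\frac n{d+1}\right\rceil$;
\item[(b)] $\displaystyle\sdepth I_{n,d}=d+\left\lfloor\frac{n-d}{d+1}\right\rfloor$, provided that $d\leq n$.
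\end{enumerate}
\end{Theorem}

\begin{proof}
By Lemma~\ref{upper} only the lower bounds have to be proved. We use induction on $n+d$. It is convenient to include $d=0$, where the ideal is $S$ and both formulas give $n$.

(a) The case $n=1$ is clear. Let $n=(d+1)\ell+1$ with $d,\ell\geq1$. Case (P) of Proposition~\ref{split} gives a finite direct sum
\[
\mm^d=\bigoplus_{(v,C)}vJ_{v,C}.
\]
If $\deg v=d$, the summand is $vK[C]$ with $|C|=\ell+1$. If $\deg v<d$, then $|C|=L\ell+1$ with $L\geq2$, and Theorem~\ref{cycle} with $r=1$ gives $\sdepth J_\ell(C)\geq\ell+1$. Hence $\sdepth\mm^d\geq\ell+1=\lceil n/(d+1)\rceil$.

Suppose now that $d+1$ does not divide $n-1$. Let $\mathfrak n$ be the graded maximal ideal of $K[x_1,\ldots,x_{n-1}]$. Then $\mm^d=\mathfrak n^d\oplus x_n\mm^{d-1}$, and the induction hypothesis yields
\[
\sdepth\mm^d\geq\min\left\{\left\lceil\frac{n-1}{d+1}\right\rceil,\left\lceil\frac nd\right\rceil\right\}=\left\lceil\frac n{d+1}\right\rceil .
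\]

(b) Let $\mathcal P_{n,d}$ be the family of subsets of $[n]$ with at least $d$ elements. By Lemma~\ref{intervals} it is enough to partition $\mathcal P_{n,d}$ into intervals whose tops have at least $d+\lfloor(n-d)/(d+1)\rfloor$ elements. This is the statement which we prove by induction. It is clear for $n=d$.

Let $n=(d+1)\ell+d$ with $d,\ell\geq1$. By case (V) of Proposition~\ref{split}, the family $\mathcal P_{n,d}$ splits into parts indexed by the removable pairs $(v,C)$. Put $F=\supp v$, and recall that $F\cap C=\emptyset$. If $|F|=d$, the part is the interval $[F,F\cup C]$, whose top has $d+\ell$ elements. If $|F|=b<d$, the part consists of the sets $F\cup R$, where $R\subset C$ is a cover of $\Delta_\ell(C)$. By \eqref{size}, Theorem~\ref{cycle} applies with $L=d+1-b$ and $r=d-b$. It partitions this part into intervals whose tops have at least
\[
b+\ell+(d-b)=d+\ell
\]
elements, as required.

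Suppose finally that $d+1$ does not divide $n-d$. The members of $\mathcal P_{n,d}$ which do not contain $n$ form $\mathcal P_{n-1,d}$. The others are obtained by adding $n$ to the members of $\mathcal P_{n-1,d-1}$. By the induction hypothesis we get a partition whose tops have at least
\[
\min\left\{d+\left\lfloor\frac{n-1-d}{d+1}\right\rfloor,\ d+\left\lfloor\frac{n-d}{d}\right\rfloor\right\}=d+\left\lfloor\frac{n-d}{d+1}\right\rfloor
\]
elements.
\end{proof}

Shen \cite{Sh} showed that a monomial complete intersection with $m$ generators has Stanley depth $n-\lfloor m/2\rfloor$. We extend this to all powers. Recall that the lcm-lattice of a monomial ideal consists of the least common multiples of sets of its minimal generators, ordered by divisibility. Ichim, Katth\"an and Moyano-Fern\'andez \cite{IKM} proved that the number of variables minus the Stanley depth is the same for any two monomial ideals with isomorphic lcm-lattices.

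\begin{Corollary}\label{ci}
Let $I\subset S$ be generated by a regular sequence of monomials $u_1,\ldots,u_m$. Then, for all $d\geq1$,
\[
\sdepth I^d=n-m+\left\lceil\frac m{d+1}\right\rceil .
\]
\end{Corollary}

\begin{proof}
The $u_i$ are pairwise coprime. Hence the substitution $y_i\mapsto u_i$ identifies the lcm-lattice of $(y_1,\ldots,y_m)^d\subset K[y_1,\ldots,y_m]$ with that of $I^d$. Now apply \cite{IKM} and Theorem~\ref{main}(a).
\end{proof}

By \cite[Lemma 2.5]{SZ}, multiplication by $\mm$ preserves linear quotients. For ideals generated in one degree, Theorem~\ref{main} limits the effect of this operation on the Stanley depth.

\begin{Corollary}\label{product}
Let $I\subset S$ be a nonzero monomial ideal generated in one degree. Then, for all $k\geq0$,
\[
\sdepth\mm^kI\geq\left\lceil\frac{\sdepth I}{k+1}\right\rceil .
\]
Equality holds if $I$ is principal.
\end{Corollary}

\begin{proof}
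Let $a$ be the degree of the generators, and choose a decomposition $I=\bigoplus_iu_iK[Z_i]$ with $|Z_i|\geq\sdepth I$ for all $i$. The ideal $\mm^kI$ is spanned by the monomials of $I$ of degree at least $a+k$. Thus $\mm^kI=\bigoplus_iu_i\mm_i^{k_i}$, where $\mm_i$ is the graded maximal ideal of $K[Z_i]$ and $k_i=\max\{0,a+k-\deg u_i\}\leq k$. The inequality follows from Theorem~\ref{main}(a). If $I$ is principal, then $\sdepth I=n$ and $\sdepth\mm^kI=\sdepth\mm^k$.
\end{proof}

\section{Examples and open questions}

We first write out the decomposition of Section~3 in a small case.

\begin{Example}
Take $d=2$ and $\ell=1$ in case (P), so that $n=4$. Here $J_1(C)$ is the principal ideal generated by $x_C$. With indices modulo $4$, Proposition~\ref{split} gives
\begin{align*}
\mm^2={}&\bigoplus_{i=1}^4x_i^2K[x_{i-1},x_i]\ \oplus\ \bigoplus_{i=1}^4x_ix_{i+1}K[x_{i-1},x_i]\\
&\oplus\ x_1x_3K[x_1,x_3]\ \oplus\ x_2x_4K[x_2,x_4]\\
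&\oplus\ \bigoplus_{i=1}^4x_{i-2}x_{i-1}x_i^2K[x_{i-2},x_{i-1},x_i]\ \oplus\ x_1x_2x_3x_4S .
\end{align*}
The first ten summands belong to the removable pairs with $\deg v=2$. Together they contain all twenty monomials of degree $3$, as the count in Lemma~\ref{upper} requires. The next four belong to $v=x_i$, and the last one to $v=1$.
\end{Example}

The second example explains why the partitions coming from the complexes $\Gamma_a$ had to be corrected by Lemma~\ref{twocolors}.

\begin{Example}
Let $L=2$, so that $|V|=2\ell+1$. Number the vertices $1,\ldots,2\ell+1$ according to the order $<$ of Section~2. Their colors are $1,0,1,\ldots,0,1$, and the covers are the sets with at least three runs. The cover $A=\{2\ell-1,2\ell,2\ell+1\}$ is the only set with its signature. So sorting the covers by their own signatures produces a top with three elements, however large $\ell$ is. Lemma~\ref{twocolors} places $A$ instead in the interval with top $A\cup\{2,4,\ldots,2\ell-2\}$, which has $\ell+2$ elements.

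For $\ell=2$ the complex is a pentagon, and the resulting partition of its eleven covers is
\begin{align*}
&[123,1235]\cup[125,1245]\cup[145,1345]\\
&\qquad\cup[234,1234]\cup[345,2345]\cup[12345,12345],
\end{align*}
where a string of digits denotes the set of these digits.
\end{Example}

For the pentagon all tops have at least four elements, while Theorem~\ref{cycle} guarantees only three. So that bound is not always sharp, although it suffices for Theorem~\ref{main}. We do not know the exact Stanley depth of $J_\ell(V)$ in general.

A broader question, which goes back to \cite{Sh}, is whether every squarefree monomial ideal of $S$ generated in degree $d$ has Stanley depth at least $d+\lfloor(n-d)/(d+1)\rfloor$. By Theorem~\ref{main}, this now amounts to asking whether $I_{n,d}$ has the smallest Stanley depth among these ideals. Our construction uses all squarefree monomials of degree $d$ and does not answer this question.

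\end{document}
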